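\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ht}{^{\mathrm{H}}}
\newcommand{\Tt}{^{\mathrm{T}}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bLam}{\boldsymbol{\Lambda}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\SINR}{\mathrm{SINR}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Hardware-Impaired Massive MIMO, One Antenna at a Time:\\
A Short Proof of the Closed-Form Rates and the Scaling Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A massive multiple-input multiple-output (MIMO) base station is affordable only if its antenna branches are cheap, and cheap branches distort what they receive. Bj\"ornson, Matthaiou, and Debbah computed the uplink rates of maximum ratio combining in closed form under phase-drifts, distortion noise, and amplified receiver noise, and deduced how fast these impairments may grow with the array size. Their derivation is a long calculation with Gaussian quartic forms. We give a short proof of the same result, for arbitrary pilots and attenuations and for both common and separate oscillators. Conditioning on the channel magnitudes shows that the fourth-order moment at one antenna is obtained from the pilot covariance matrix by doubling one variance. Conditioning on the oscillator phases reduces the cross terms between antennas to products of second-order moments. The only fourth-order fact we need is that a unit-mean exponential variable has second moment two. The hardware scaling law, including its boundary case, and a converse then follow from a single normalization.
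\end{abstract}

\section{Introduction}

Massive multiple-input multiple-output (MIMO) networks use coherent processing over a large number $N$ of base station (BS) antennas to serve many user equipments (UEs) at once \cite{Marzetta}. Every antenna needs its own amplifier and converter, and possibly its own local oscillator (LO), so it matters how poor these components are allowed to be. Additive distortion was studied in \cite{BHKD} and phase noise in \cite{PML}. Bj\"ornson, Matthaiou, and Debbah \cite{BMD} treated these effects jointly, together with noise amplification, for co-located and distributed arrays. Their main theorem, \cite[Theorem~2]{BMD}, evaluates every expectation in the signal-to-interference-and-noise ratio (SINR) of maximum ratio combining (MRC). Their scaling law, by which the additive impairments may grow as $\sqrt{N}$, is a corollary of it.

The theorem is not a standard Gaussian calculation, because the distortion depends on the channels and the pilots are rotated by random phases. The proof in \cite[Appendix~D]{BMD} stacks the pilot observations of all antennas and splits two fourth-order moments into three parts each. It applies a formula for Gaussian quartic forms four times, and it evaluates a fourfold sum separately for a common LO (CLO) and for separate LOs (SLOs). This is the only written-out derivation for this model that we know of. The conference version \cite{BMDconf} omits the calculation, and the downlink counterpart \cite{BMPL} refers back to \cite{BMD}. A related cell-free model with phase noise is analyzed in \cite{Pap} by deterministic equivalents.

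Splitting an MRC moment into contributions from single antennas and from pairs of antennas is standard in the cell-free literature \cite{Ngo,Ozdogan}, and we borrow this step. The closest work of that kind is \cite{Zhang}, which has channel-dependent distortion but no phase-drifts, and which lists the resulting expectations without deriving them. Our contribution is to evaluate each of the two kinds of terms by one conditioning, so that no fourth-order expansion is left to carry out. In detail:

\begin{itemize}
\item We prove \cite[Theorem~2]{BMD} in full generality. The interference and the distortion, for a CLO and for SLOs, all come from the two identities \eqref{eq:one} and \eqref{eq:two} below.

\item These identities rest on the same two conditional covariances that give the linear minimum mean square error (LMMSE) channel estimator, which we also rederive. No result of \cite{BMD} is used in any proof.

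\item We give complete proofs of the large-array expansion and the scaling law \cite[Corollaries~3 and~4]{BMD}, whose verification is only outlined there. The argument also shows that the law is necessary for MRC.
\end{itemize}

The model and the results are due to \cite{BMD}, apart from this converse and the remarks in Section~\ref{sec:other}. Section~\ref{sec:model} describes the model, Section~\ref{sec:analysis} states the results, Section~\ref{sec:other} records what else the proof gives, and Section~\ref{sec:conclusion} concludes. The proof of the main theorem consists of Appendices~A and~C.

\emph{Notation:} Vectors and matrices are set in bold. The superscripts $*$, $\mathrm{T}$, and $\mathrm{H}$ mean conjugate, transpose, and conjugate transpose, and $\imath^2=-1$. We write $\otimes$ for the Kronecker product, $\vect{e}_n$ for the $n$th unit vector in $\mathbb{C}^N$, and $\succeq$ for the positive semidefinite order. The circularly symmetric complex Gaussian law with variance $\lambda$ is $\mathcal{CN}(0,\lambda)$.

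\section{System Model with Non-Ideal Receivers}
\label{sec:model}

The network has $L$ cells with $K$ single-antenna UEs each. Every statement concerns one BS, so we drop its index and number all the UEs by $u=1,\ldots,LK$. The channel from UE $u$ to antenna $n$ is $h_{un}\sim\mathcal{CN}(0,\lambda_{un})$, with arbitrary $\lambda_{un}\geq0$. These coefficients are independent over $u$ and $n$, and constant during a block of $T$ channel uses. At time $t$, antenna $n$ receives
\begin{equation}\label{eq:model}
y_n(t)=e^{\imath\phi_n(t)}\sum_u h_{un}x_u(t)+\upsilon_n(t)+\eta_n(t),
\end{equation}
where $x_u(t)$ is the symbol sent by UE $u$. There are three impairments.

\begin{enumerate}
\item The phase-drift $\phi_n(t)$ is a random walk with independent zero-mean Gaussian steps of variance $\delta\geq0$. The $N$ walks coincide for a CLO and are independent for SLOs. Their collection $\bphi$ is independent of the channels.

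\item Given the channels and $\bphi$, the distortion samples $\upsilon_n(t)$ are independent over $n$ and $t$, with
\begin{equation}\label{eq:dist}
\upsilon_n(t)\sim\mathcal{CN}\Big(0,\ \kappa^2\sum_u\E\{|x_u(t)|^2\}\,|h_{un}|^2\Big),\qquad\kappa\geq0.
\end{equation}

\item The receiver noise samples $\eta_n(t)\sim\mathcal{CN}(0,\xi)$, $\xi>0$, are independent of each other and of everything else.
\end{enumerate}

At $B$ arbitrary distinct times $\tau_1,\ldots,\tau_B$, UE $u$ sends arbitrary deterministic pilot symbols $x_u(\tau_b)$. At the other times it sends data with $\E\{|x_u(t)|^2\}=p_u$.

\section{Performance Analysis}
\label{sec:analysis}

Fix a time $t$. The effective channel of UE $u$ is the vector $\vect{g}_u$ with entries $g_{un}\triangleq e^{\imath\phi_n(t)}h_{un}$.

\subsection{Channel Estimation}

We move the phase-drifts from the channels onto the pilots. Let $\vect{s}_{un}\in\mathbb{C}^B$ have entries $x_u(\tau_b)e^{\imath(\phi_n(\tau_b)-\phi_n(t))}$. The pilot observations of antenna $n$ then take the form
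\begin{equation}\label{eq:psi}
\bpsi_n\triangleq[y_n(\tau_1)\,\ldots\,y_n(\tau_B)]\Tt=\sum_u g_{un}\vect{s}_{un}+\boldsymbol{\nu}_n,
\end{equation}
where $\boldsymbol{\nu}_n$ has entries $\upsilon_n(\tau_b)+\eta_n(\tau_b)$. The Gaussian characteristic function gives $\E\{e^{\imath(\phi_n(t_1)-\phi_n(t_2))}\}=e^{-\delta|t_1-t_2|/2}$. Hence $\vect{m}_u\triangleq\E\{\vect{s}_{un}\}$ and $\bar{\vect{X}}_u\triangleq\E\{\vect{s}_{un}\vect{s}_{un}\Ht\}$ have entries
\begin{equation}\label{eq:moments}
[\vect{m}_u]_b=x_u(\tau_b)\,e^{-\frac{\delta}{2}|t-\tau_b|},\qquad
[\bar{\vect{X}}_u]_{b,b'}=x_u(\tau_b)x_u^*(\tau_{b'})\,e^{-\frac{\delta}{2}|\tau_b-\tau_{b'}|}.
\end{equation}
For $n\neq n'$, the vectors $\vect{s}_{un}$ and $\vect{s}_{un'}$ are equal with a CLO and independent with SLOs. Therefore
\begin{equation}\label{eq:Q}
\E\{\vect{s}_{un}\vect{s}_{un'}\Ht\}=\vect{Q}_u\triangleq
\begin{cases}\bar{\vect{X}}_u&\text{for a CLO},\\ \vect{m}_u\vect{m}_u\Ht&\text{for SLOs}.\end{cases}
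\end{equation}
The same phase correlations appear entry by entry in \cite[Appendix~D]{BMD}. Finally, we set
\begin{equation}\label{eq:Omega}
\vect{P}_u\triangleq\diag\big(|x_u(\tau_1)|^2,\ldots,|x_u(\tau_B)|^2\big),\qquad
\vect{X}_u\triangleq\bar{\vect{X}}_u+\kappa^2\vect{P}_u,\qquad
\bOm_n\triangleq\sum_u\lambda_{un}\vect{X}_u+\xi\vect{I}_B.
\end{equation}

\begin{theorem}[{\cite[Theorem~1]{BMD}}]\label{th:lmmse}
The LMMSE estimate of $g_{un}$ from $\bpsi_1,\ldots,\bpsi_N$ is
\begin{equation}\label{eq:lmmse}
\hat{g}_{un}=\lambda_{un}\vect{m}_u\Ht\bOm_n^{-1}\bpsi_n.
\end{equation}
The errors at different antennas are uncorrelated and have variances $\lambda_{un}-\lambda_{un}^2\vect{m}_u\Ht\bOm_n^{-1}\vect{m}_u$.
\end{theorem}
\begin{IEEEproof}
See Appendix~B.
\end{IEEEproof}

\subsection{Closed-Form Rates with MRC}

From now on $t$ is a data time and $k$ is the desired UE. With $\boldsymbol{\upsilon}\triangleq[\upsilon_1(t)\,\ldots\,\upsilon_N(t)]\Tt$, the SINR of a receive filter $\vect{v}$ is defined as
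\begin{equation}\label{eq:sinr}
\SINR\triangleq\frac{p_k|\E\{\vect{v}\Ht\vect{g}_k\}|^2}
{\sum_u p_u\E\{|\vect{v}\Ht\vect{g}_u|^2\}-p_k|\E\{\vect{v}\Ht\vect{g}_k\}|^2+\E\{|\vect{v}\Ht\boldsymbol{\upsilon}|^2\}+\xi\E\{\|\vect{v}\|^2\}}.
\end{equation}
It is of interest because the sum of $\frac1T\log_2(1+\SINR)$ over the data times is an achievable rate \cite[Lemma~1]{BMD}; our proofs do not use this fact. The MRC filter has entries $v_n=\hat{g}_{kn}=\vect{w}_n\Ht\bpsi_n$, and we write
\begin{equation}\label{eq:w}
\vect{w}_n\triangleq\lambda_{kn}\bOm_n^{-1}\vect{m}_k,\qquad
\gamma_n\triangleq\vect{w}_n\Ht\bOm_n\vect{w}_n=\lambda_{kn}\vect{w}_n\Ht\vect{m}_k,\qquad
G\triangleq\sum_n\gamma_n,\qquad
\vect{a}_u\triangleq\sum_n\lambda_{un}\vect{w}_n.
\end{equation}
The main theorem can now be stated.

\begin{theorem}[{\cite[Theorem~2]{BMD}}]\label{th:main}
For the MRC filter and every UE $u$, with a CLO or with SLOs,
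\begin{align}
\E\{\|\vect{v}\|^2\}&=\E\{\vect{v}\Ht\vect{g}_k\}=G,\label{eq:main1}\\
\E\{|\vect{v}\Ht\vect{g}_u|^2\}&=\sum_n\lambda_{un}\gamma_n+\vect{a}_u\Ht\vect{Q}_u\vect{a}_u
+\sum_n\lambda_{un}^2\vect{w}_n\Ht(\vect{X}_u-\vect{Q}_u)\vect{w}_n,\label{eq:main2}\\
\E\{|\vect{v}\Ht\boldsymbol{\upsilon}|^2\}&=\kappa^2\sum_u p_u\sum_n\big(\lambda_{un}\gamma_n+\lambda_{un}^2\vect{w}_n\Ht\vect{X}_u\vect{w}_n\big).\label{eq:main3}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~C.
\end{IEEEproof}

In \cite{BMD} these formulas are written with $BN\times BN$ Kronecker products. Appendix~E checks that the two forms agree term by term.

\subsection{Large Arrays and the Hardware Scaling Law}

Assume that $p_k>0$, that the pilot sequence of UE $k$ is non-zero, and that some $\lambda_{kn}>0$. Then $G>0$, and Theorem~\ref{th:main} gives
\begin{equation}\label{eq:split}
\SINR=\frac{p_kG^2}{\big(\sum_u p_u\vect{a}_u\Ht\vect{Q}_u\vect{a}_u-p_kG^2\big)+\sum_n\rho_n},
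\end{equation}
where
\begin{equation}\label{eq:rho}
\rho_n\triangleq\xi\gamma_n+\sum_u p_u\Big((1+\kappa^2)\lambda_{un}\gamma_n
+\lambda_{un}^2\vect{w}_n\Ht\big((1+\kappa^2)\vect{X}_u-\vect{Q}_u\big)\vect{w}_n\Big).
\end{equation}
Since $\bar{\vect{X}}_u-\vect{m}_u\vect{m}_u\Ht$ is the covariance matrix of $\vect{s}_{un}$, we have $\vect{X}_u\succeq\vect{Q}_u\succeq\vect{m}_u\vect{m}_u\Ht$. Also, $\vect{a}_k\Ht\vect{m}_k=G$. It follows that the bracket in \eqref{eq:split} is non-negative and that
\begin{equation}\label{eq:rholow}
\rho_n\geq\big(\xi+(1+\kappa^2)p_k\lambda_{kn}\big)\gamma_n.
\end{equation}

As in \cite{BMD}, let the array now consist of a fixed number $A$ of subarrays with $N/A$ antennas each. The attenuation $\lambda_{un}$ depends on $n$ only through its subarray and does not change with $N$.

\begin{corollary}[{\cite[Corollary~3]{BMD}}]\label{cor:asym}
For fixed $\kappa$, $\xi$, and $\delta$, the quantities $\mathrm{Sig}\triangleq(A/N)^2G^2$ and $\mathrm{Int}_u\triangleq(A/N)^2\vect{a}_u\Ht\vect{Q}_u\vect{a}_u$ do not depend on $N$, and
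\begin{equation}
\SINR=\frac{p_k\mathrm{Sig}}{\sum_u p_u\mathrm{Int}_u-p_k\mathrm{Sig}+\mathcal{O}(1/N)}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
Each of $G$, $\vect{a}_u$, and $\sum_n\rho_n$ is $N/A$ times a fixed sum over the subarrays. Multiply the numerator and the denominator of \eqref{eq:split} by $(A/N)^2$.
\end{IEEEproof}

Next we let the hardware deteriorate as the array grows. Let $\Delta\triangleq\min_b|t-\tau_b|\geq1$ be the distance to the nearest pilot.

\begin{corollary}[{\cite[Corollary~4]{BMD}, with a converse}]\label{cor:law}
Let $\kappa^2=\kappa_0^2N^{z_1}$, $\xi=\xi_0N^{z_2}$, and $\delta=\delta_0(1+z_3\ln N)$, with $z_1,z_2,z_3,\kappa_0,\delta_0\geq0$ and $\xi_0>0$. Suppose that all pilot symbols are non-zero. As $N\to\infty$, the SINR of MRC converges to a limit in $(0,\infty]$ if
\begin{equation}\label{eq:law}
\begin{cases}
\max(z_1,z_2)\leq\frac12\ \text{ and }\ z_3=0&\text{for a CLO},\\[2pt]
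\max(z_1,z_2)+\frac12z_3\delta_0\Delta\leq\frac12&\text{for SLOs}.
\end{cases}
\end{equation}
Conversely, if $\kappa_0,\delta_0>0$ and \eqref{eq:law} fails, then the SINR tends to zero.
\end{corollary}
\begin{IEEEproof}
See Appendix~D, which also covers the degenerate value $\xi_0=0$.
\end{IEEEproof}

The non-zero limit can be infinite. This happens, for instance, for a single UE with SLOs and fixed hardware, where the bracket in \eqref{eq:split} vanishes.

\section{Utilizing the Proof: Other Fading and Oscillator Models}
\label{sec:other}

The proof of Theorem~\ref{th:main} uses the Gaussian law of the channels only through circular symmetry and the value of $\E\{|h_{un}|^4\}$. Suppose instead that the coefficients are independent and circularly symmetric, with variance $\lambda_{un}$ and $\E\{|h_{un}|^4\}=\mu\lambda_{un}^2$. The right-hand side of \eqref{eq:weight} becomes $\lambda_{un}\big(\bOm_n+(\mu-1)\lambda_{un}\vect{X}_u\big)$. Theorem~\ref{th:main} therefore holds with $(\mu-1)\vect{X}_u$ in place of $\vect{X}_u$ in \eqref{eq:main2} and \eqref{eq:main3}, and with $\bOm_n$ unchanged.

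The oscillator architecture enters only through \eqref{eq:two}. If the antennas are partitioned into groups driven by independent oscillators, that identity holds with $\bar{\vect{X}}_u$ in place of $\vect{Q}_u$ for two antennas in the same group, and with $\vect{m}_u\vect{m}_u\Ht$ otherwise.

\section{Conclusion}
\label{sec:conclusion}

The closed-form MRC rates of \cite{BMD} follow from two conditional covariances of the pilot signal at one antenna. The first is taken given the oscillator phases and yields the coherent interference. The second is taken given the channel magnitudes and yields the single-antenna terms of both the interference and the distortion. In this form the SINR separates into a coherent and a non-coherent part, and the hardware scaling law is the condition that neither part outgrows the desired signal.

\appendices

\section*{Appendix A: A Conditioning Lemma}

\begin{lemma}\label{lem}
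Given $\bphi$, the $N$ collections $(\bpsi_n,g_{1n},\ldots,g_{LK,n})$ are independent and have zero mean. Moreover, if $\vect{r}$ denotes the collection of all magnitudes $|g_{un}|=|h_{un}|$, then
\begin{align}
\E\{\bpsi_n g_{un}^*\mid\bphi\}&=\lambda_{un}\vect{s}_{un},\label{eq:lemA}\\
\E\{\bpsi_n\bpsi_n\Ht\mid\vect{r}\}&=\sum_u|g_{un}|^2\vect{X}_u+\xi\vect{I}_B.\label{eq:lemB}
\end{align}
\end{lemma}
\begin{IEEEproof}
Condition on $\bphi$. The $\vect{s}_{un}$ become constants, and by circular symmetry the $g_{un}$ are independent $\mathcal{CN}(0,\lambda_{un})$ variables. Given also the channels, the $\boldsymbol{\nu}_n$ are independent zero-mean Gaussian vectors with covariance matrices $\kappa^2\sum_u|g_{un}|^2\vect{P}_u+\xi\vect{I}_B$, each involving only the channels of its own antenna. The first claim and \eqref{eq:lemA} now follow from \eqref{eq:psi}.

Condition on $\vect{r}$ as well. The arguments of the $g_{un}$ remain independent and uniform, so the terms of \eqref{eq:psi} are uncorrelated and
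\[
\E\{\bpsi_n\bpsi_n\Ht\mid\bphi,\vect{r}\}=\sum_u|g_{un}|^2\big(\vect{s}_{un}\vect{s}_{un}\Ht+\kappa^2\vect{P}_u\big)+\xi\vect{I}_B.
\]
Averaging over $\bphi$, which is independent of $\vect{r}$, gives \eqref{eq:lemB}.
\end{IEEEproof}

Taking expectations in Lemma~\ref{lem}, we find that different antennas are uncorrelated and that
\begin{equation}\label{eq:second}
\E\{\bpsi_ng_{un}^*\}=\lambda_{un}\vect{m}_u,\qquad\E\{\bpsi_n\bpsi_n\Ht\}=\bOm_n.
\end{equation}

\section*{Appendix B: Proof of Theorem~\ref{th:lmmse}}

Define $\hat{g}_{un}$ by \eqref{eq:lmmse}. The error $g_{un}-\hat{g}_{un}$ is uncorrelated with $\bpsi_n$ by \eqref{eq:second}, and with the observations and channels of the other antennas by Lemma~\ref{lem}. A linear estimate whose error is orthogonal to all the observations is the LMMSE estimate. By the same orthogonality, the error variance is $\lambda_{un}-\E\{|\hat{g}_{un}|^2\}$, which \eqref{eq:second} evaluates to the stated value.

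\section*{Appendix C: Proof of Theorem~\ref{th:main}}

By \eqref{eq:second} and \eqref{eq:w}, both $\E\{|v_n|^2\}$ and $\E\{v_ng_{kn}^*\}$ equal the real number $\gamma_n$. This proves \eqref{eq:main1}. Now fix $u$ and put $c_n\triangleq v_ng_{un}^*=\vect{w}_n\Ht\bpsi_ng_{un}^*$, so that $|\vect{v}\Ht\vect{g}_u|=|\sum_nc_n|$.

\emph{One antenna.} The powers $|g_{un}|^2$ are independent and exponentially distributed. Thus $\E\{|g_{un}|^2|g_{u'n}|^2\}$ equals $\lambda_{un}\lambda_{u'n}$ for $u'\neq u$, and twice this for $u'=u$. Multiplying \eqref{eq:lemB} by $|g_{un}|^2$ and taking the expectation gives
\begin{equation}\label{eq:weight}
\E\{|g_{un}|^2\bpsi_n\bpsi_n\Ht\}=\lambda_{un}\big(\bOm_n+\lambda_{un}\vect{X}_u\big).
\end{equation}
The bracket is just $\bOm_n$ with the variance $\lambda_{un}$ doubled. Consequently,
\begin{equation}\label{eq:one}
\E\{|c_n|^2\}=\lambda_{un}\gamma_n+\lambda_{un}^2\vect{w}_n\Ht\vect{X}_u\vect{w}_n.
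\end{equation}

\emph{Two antennas.} Given $\bphi$, Lemma~\ref{lem} shows that the $c_n$ are independent with means $\lambda_{un}\vect{w}_n\Ht\vect{s}_{un}$. By \eqref{eq:Q},
\begin{equation}\label{eq:two}
\E\{c_nc_{n'}^*\}=\lambda_{un}\lambda_{un'}\vect{w}_n\Ht\vect{Q}_u\vect{w}_{n'},\qquad n\neq n'.
\end{equation}

The sum of \eqref{eq:two} over all $n\neq n'$ is $\vect{a}_u\Ht\vect{Q}_u\vect{a}_u-\sum_n\lambda_{un}^2\vect{w}_n\Ht\vect{Q}_u\vect{w}_n$. Adding the sum of \eqref{eq:one} over $n$ gives \eqref{eq:main2}.

Finally, $t$ is not a pilot time. Given the channels and $\bphi$, the entries of $\boldsymbol{\upsilon}$ are therefore independent of each other and of $\vect{v}$, with the law \eqref{eq:dist}. Hence
\[
\E\{|\vect{v}\Ht\boldsymbol{\upsilon}|^2\}=\kappa^2\sum_up_u\sum_n\E\{|v_n|^2|g_{un}|^2\}.
\]
The last expectation is \eqref{eq:one} again, which proves \eqref{eq:main3}.

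\section*{Appendix D: Proof of Corollary~\ref{cor:law}}

If $\kappa_0=0$ we may set $z_1=0$, and if $\delta_0=0$ we may set $z_3=0$. This leaves the system unchanged, and \eqref{eq:law} still holds if it held before. Put $z\triangleq\max(z_1,z_2)$ and $\epsilon\triangleq e^{-\delta\Delta/2}$. Antennas with $\lambda_{kn}=0$ have $\vect{w}_n=\vect{0}$ and contribute nothing. Below, $n$ stands for an antenna in any one of the finitely many other subarrays, and ``converges'' means to a finite limit.

Either $\delta$ is constant or $\delta\to\infty$. By \eqref{eq:moments}, $\bar{\vect{X}}_u$, $\vect{Q}_u$, and $\tilde{\vect{m}}_u\triangleq\vect{m}_u/\epsilon$ converge. The limit of $\tilde{\vect{m}}_k$ is non-zero, since its entry at a nearest pilot time equals the pilot symbol. Next, $N^{-z}\kappa^2$ and $N^{-z}\xi$ converge, and at least one of the two limits is positive. So $N^{-z}\vect{X}_u$ and $N^{-z}\bOm_n$ converge. The latter limit is positive definite, because $\bOm_n\succeq\kappa^2\lambda_{kn}\vect{P}_k+\xi\vect{I}_B$ and $\vect{P}_k$ is positive definite.

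By \eqref{eq:w} and \eqref{eq:rho}, it follows in turn that $N^z\vect{w}_n/\epsilon$, $N^z\gamma_n/\epsilon^2$, and $\rho_n/\epsilon^2$ converge. The second limit is positive, as a positive definite form evaluated at a non-zero vector. The third is then positive by \eqref{eq:rholow}. Summing over the antennas, we find that
\[
\tilde{\vect{a}}_u\triangleq\frac{\vect{a}_u}{\epsilon N^{1-z}},\qquad
\tilde{G}\triangleq\frac{G}{\epsilon^2N^{1-z}},\qquad
\tilde{R}\triangleq\frac{\sum_n\rho_n}{\epsilon^2N}
\]
converge, the last two to positive limits. Since $\epsilon^{-2}=e^{\delta_0\Delta}N^{z_3\delta_0\Delta}$, equation \eqref{eq:split} becomes
\begin{equation}\label{eq:inverse}
\frac{1}{\SINR}=\Bigg(\sum_u\frac{p_u\,\tilde{\vect{a}}_u\Ht(\vect{Q}_u/\epsilon^2)\tilde{\vect{a}}_u}{p_k\tilde{G}^2}-1\Bigg)
+\frac{e^{\delta_0\Delta}\tilde{R}}{p_k\tilde{G}^2}\,N^{2z+z_3\delta_0\Delta-1}.
\end{equation}

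Both terms are non-negative. The second converges if $z+\frac12z_3\delta_0\Delta\leq\frac12$ and tends to infinity otherwise. The first converges for SLOs, where $\vect{Q}_u/\epsilon^2=\tilde{\vect{m}}_u\tilde{\vect{m}}_u\Ht$, and for a CLO with $z_3=0$, where $\vect{Q}_u/\epsilon^2$ is constant. For a CLO with $z_3>0$ it tends to infinity. Indeed, in that case $\epsilon\to0$ and $\vect{Q}_k\to\vect{P}_k$, while $\tilde{\vect{a}}_k$ has a non-zero limit because $\tilde{\vect{a}}_k\Ht\tilde{\vect{m}}_k=\tilde{G}$. This proves both claims.

The statement in \cite{BMD} formally admits $\xi_0=0$, although the model there bounds $\xi$ below by the thermal noise variance. Sufficiency holds for this value too, provided that the $\bOm_n$ are invertible so that the estimator is defined. Set $z_2=0$. If $\kappa_0>0$, the argument is unchanged. If $\kappa_0=0$, then $z=0$, and $\bOm_n$ is either constant or tends to the positive definite matrix $\sum_u\lambda_{un}\vect{P}_u$. The bound \eqref{eq:rholow} still makes the limit of $\rho_n/\epsilon^2$ positive, and the rest is as before.

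\section*{Appendix E: Agreement with the Kronecker-Product Form}

In the notation of \cite{BMD}, our $u$ is a pair $(l,m)$ and our $k$ is the pair $(j,k)$. Further, $\vect{g}_u=\vect{h}_{jlm}(t)$, $\vect{m}_u=\vect{D}_{\boldsymbol{\delta}(t)}\tilde{\vect{x}}_{lm}$, and $\vect{P}_u=\vect{D}_{|\tilde{\vect{x}}_{lm}|^2}$. Let $\bLam_u\triangleq\diag(\lambda_{u1},\ldots,\lambda_{uN})$. The stacked pilot signal used there, and its covariance matrix, are
\[
\bpsi=\sum_n\bpsi_n\otimes\vect{e}_n,\qquad
\bPsi=\sum_u\vect{X}_u\otimes\bLam_u+\xi\vect{I}_{BN}=\sum_n\bOm_n\otimes\vect{e}_n\vect{e}_n\Ht.
\]
Thus $\bPsi^{-1}=\sum_n\bOm_n^{-1}\otimes\vect{e}_n\vect{e}_n\Ht$, and \eqref{eq:lmmse} reads $\hat{\vect{g}}_u=(\vect{m}_u\Ht\otimes\bLam_u)\bPsi^{-1}\bpsi$. For any $B\times B$ matrix $\vect{Y}$ we also get
\begin{align}
(\vect{m}_k\Ht\otimes\bLam_k)\bPsi^{-1}(\vect{m}_u\otimes\bLam_u)&=\diag\big(\lambda_{u1}\vect{w}_1\Ht\vect{m}_u,\ldots,\lambda_{uN}\vect{w}_N\Ht\vect{m}_u\big),\label{eq:dictA}\\
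\lambda_{kn}\lambda_{kn'}(\vect{m}_k\Ht\otimes\vect{e}_n\Ht)\bPsi^{-1}(\vect{Y}\otimes\vect{e}_n\vect{e}_{n'}\Ht)\bPsi^{-1}(\vect{m}_k\otimes\vect{e}_{n'})&=\vect{w}_n\Ht\vect{Y}\vect{w}_{n'}.\label{eq:dictB}
\end{align}

For $u=k$, the matrix \eqref{eq:dictA} is $\diag(\gamma_1,\ldots,\gamma_N)$. This identifies $G$ and $\sum_n\lambda_{un}\gamma_n$ with the corresponding traces in \cite[Eqs.~(21)--(24)]{BMD}. For a CLO, the term $\vect{a}_u\Ht\vect{Q}_u\vect{a}_u$ is the double sum in \cite[Eq.~(23)]{BMD}, by \eqref{eq:dictB} with $\vect{Y}=\bar{\vect{X}}_u$. For SLOs it is $|\vect{a}_u\Ht\vect{m}_u|^2$, the squared modulus of the trace of \eqref{eq:dictA}. The remaining single sums come from \eqref{eq:dictB} with $n=n'$. Here $\vect{Y}=\vect{X}_u-\vect{Q}_u$ in \eqref{eq:main2}, which is $\kappa^2\vect{P}_u$ for a CLO and $\vect{X}_u-\vect{m}_u\vect{m}_u\Ht$ for SLOs, and $\vect{Y}=\vect{X}_u$ in \eqref{eq:main3}. The same identities with $A$ in place of $N$ give the expressions for $\mathrm{Sig}$ and $\mathrm{Int}_u$ in \cite[Corollary~3]{BMD}.

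For SLOs, \cite[Eq.~(23) and Corollary~3]{BMD} print the square of the trace of \eqref{eq:dictA} without a modulus. The trace is complex in general, so the modulus is needed. It is present in Corollary~2 and Appendix~D of that paper.

\begin{thebibliography}{10}

\bibitem{Marzetta}
T.~L. Marzetta, ``Noncooperative cellular wireless with unlimited numbers of base station antennas,'' \emph{IEEE Trans. Wireless Commun.}, vol.~9, no.~11, pp.~3590--3600, 2010.

\bibitem{BHKD}
E.~Bj\"ornson, J.~Hoydis, M.~Kountouris, and M.~Debbah, ``Massive MIMO systems with non-ideal hardware: Energy efficiency, estimation, and capacity limits,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, pp.~7112--7139, 2014.

\bibitem{PML}
A.~Pitarokoilis, S.~K. Mohammed, and E.~G. Larsson, ``Uplink performance of time-reversal MRC in massive MIMO systems subject to phase noise,'' \emph{IEEE Trans. Wireless Commun.}, vol.~14, no.~2, pp.~711--723, 2015.

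\bibitem{BMD}
E.~Bj\"ornson, M.~Matthaiou, and M.~Debbah, ``Massive MIMO with non-ideal arbitrary arrays: Hardware scaling laws and circuit-aware design,'' \emph{IEEE Trans. Wireless Commun.}, vol.~14, no.~8, pp.~4353--4368, 2015, arXiv:1409.0875.

\bibitem{BMDconf}
E.~Bj\"ornson, M.~Matthaiou, and M.~Debbah, ``Massive MIMO systems with hardware-constrained base stations,'' 2014, arXiv:1403.4847.

\bibitem{BMPL}
E.~Bj\"ornson, M.~Matthaiou, A.~Pitarokoilis, and E.~G. Larsson, ``Distributed massive MIMO in cellular networks: Impact of imperfect hardware and number of oscillators,'' 2015, arXiv:1506.01047.

\bibitem{Pap}
A.~Papazafeiropoulos, E.~Bj\"ornson, P.~Kourtessis, S.~Chatzinotas, and J.~M. Senior, ``Scalable cell-free massive MIMO systems: Impact of hardware impairments,'' 2021, arXiv:2108.12642.

\bibitem{Ngo}
H.~Q. Ngo, A.~Ashikhmin, H.~Yang, E.~G. Larsson, and T.~L. Marzetta, ``Cell-free massive MIMO versus small cells,'' \emph{IEEE Trans. Wireless Commun.}, vol.~16, no.~3, pp.~1834--1850, 2017.

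\bibitem{Ozdogan}
\"O.~\"Ozdogan, E.~Bj\"ornson, and J.~Zhang, ``Performance of cell-free massive MIMO with Rician fading and phase shifts,'' 2019, arXiv:1903.07335.

\bibitem{Zhang}
J.~Zhang, Y.~Wei, E.~Bj\"ornson, Y.~Han, and X.~Li, ``Spectral and energy efficiency of cell-free massive MIMO systems with hardware impairments,'' 2017, arXiv:1709.02950.

\end{thebibliography}

\end{document}
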